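\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Suffridge Polynomials and Control of Cycles]{Suffridge Polynomials and Control of Cycles of Arbitrary Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stabilization of $T$-cycles of a map $f:\mathbb{R}\to\mathbb{R}$ by the delayed feedback scheme
$$x(k+1)=\sum_{j=1}^N a_jf(x(k-(j-1)T)),\qquad a_1+\cdots+a_N=1.$$
For $T=1,2$, Dmitrishin, Hagelstein, Khamitova, Korenovskyi, and Stokolos determined how long an interval $(\tilde\mu,1)$ of multipliers can be stabilized by one choice of coefficients. We give the exact answer for all $T$ and $N$, and show that the extremal polynomial is unique and univalent. This proves three conjectures of Dmitrishin, Stokolos, and Tohaneanu. We also show that, for $T\ge2$, the infimum of the multipliers that can be stabilized individually is $-\exp\big((T+o(1))\sqrt{2\pi N\tan(\pi/2T)}\big)$ as $N\to\infty$. The proofs use self-inversive polynomials, Chebyshev alternation, and Schottky's theorem.
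\end{abstract}

\maketitle

\section{Introduction}

The control of chaos begins with the idea of Ott, Grebogi, and Yorke \cite{ogy} that an unstable periodic orbit can be made attracting by a small intervention. In the delayed feedback method of Pyragas \cite{pyragas}, the intervention is computed from past states, so the orbit need not be known in advance. The method has limitations \cite{ushio}, and it is natural to ask how much is gained by remembering more of the past.

Let $f:\mathbb{R}\to\mathbb{R}$ be continuously differentiable, with a $T$-cycle $x_0^\ast,\ldots,x_{T-1}^\ast$ of multiplier $\mu=f'(x_0^\ast)\cdots f'(x_{T-1}^\ast)$. Consider the system $x(k+1)=f(x(k))+u(k)$ with the control
\begin{equation}\tag{$\ast$}
u(k)=-f(x(k))+\sum_{j=1}^Na_jf(x(k-(j-1)T)),
\end{equation}
where the $a_j$ are real and $a_1+\cdots+a_N=1$. Using the method of Morg\"ul \cite{morgul}, Dmitrishin, Hagelstein, Khamitova, and Stokolos \cite{dhks} showed that the controlled cycle has characteristic polynomial
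$$p(\lambda)=\lambda^{(N-1)T+1}-\mu\,(a_1\lambda^{N-1}+\cdots+a_N)^T .$$
The cycle is locally exponentially stable when $p$ is \emph{Schur stable}, that is, when its roots lie in the open unit disc $\D$.

The multiplier is seldom known exactly, so one wants a single control that works for all $\mu$ in an interval $(\tilde\mu,1)$. Dmitrishin, Hagelstein, Khamitova, Korenovskyi, and Stokolos \cite{source} proved that the infimum of the admissible $\tilde\mu$ is $-\cot^2\frac{\pi}{2(N+1)}$ for $T=1$ and $-N^2$ for $T=2$. They left open the case $T\ge3$.

There is a conjectured answer. For $k\in\mathbb{Z}$ put
$$t_k=\frac{\pi\,(2+(2k-1)T)}{2+(N-1)T},$$
and define $M_{N,T}=\rho^{-T}$, where
\begin{equation}\label{rho}
\rho=\begin{cases}
\displaystyle\prod_{k=1}^{(N-1)/2}\cot^2\frac{t_k}{2},& N\text{ odd},\\[4mm]
\displaystyle\frac{T}{2+(N-1)T}\prod_{k=1}^{(N-2)/2}\cot^2\frac{t_k}{2},& N\text{ even}.
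\end{cases}
\end{equation}
Candidates for the extremal polynomials, generalizing those of Suffridge \cite{suf69}, were introduced in \cite{dkst}. Dmitrishin, Stokolos, and Tohaneanu \cite{dst} conjectured that they are univalent (Conjecture A), that $\tilde\mu$ can be taken arbitrarily close to $-M_{N,T}$ (Conjecture B), and that this is best possible (Conjecture C). For $N=3$, Dmitrishin, Gray, and Stokolos \cite{dgs} proved univalence, and extremality among univalent polynomials. For $N=4$, Oganesyan \cite{og} proved univalence. To our knowledge, these are the furthest results on the conjectures for $T\ge3$.

We prove all three conjectures. In terms of the control $(\ast)$, the first result is as follows.

\begin{thm}\label{thm1}
Let $T,N\in\mathbb{N}$ and $-M_{N,T}<\tilde\mu<1$. There are positive $a_1,\ldots,a_N$ with sum $1$ such that $p$ is Schur stable for every $\mu\in(\tilde\mu,1)$.
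\end{thm}

No control does better, and for $N\ge3$ the limiting interval itself is out of reach.

\begin{thm}\label{thm2}
Let $T,N\in\mathbb{N}$. No real $a_1,\ldots,a_N$ with sum $1$ make $p$ Schur stable for every $\mu\in[-M_{N,T},0)$. If $N\ge3$, the same is true of the open interval $(-M_{N,T},0)$.
\end{thm}

Thus, for $\tilde\mu<0$, the least depth of memory that stabilizes all multipliers in $[\tilde\mu,1)$ is the least $N$ with $M_{N,T}>|\tilde\mu|$. For example, $M_{2,T}=(1+2/T)^T$ and $M_{3,3}=\tan^6\frac{5\pi}{16}$. The asymptotics of the product \eqref{rho} were found in \cite[Theorem 1]{dst}, and give
$$M_{N,T}\sim\pi^{T-2}\,\Gamma\!\left(\tfrac12+\tfrac1T\right)^{-2T}N^2\qquad(N\to\infty).$$

The closing question of \cite{source} may also be read as asking how negative a \emph{single} stabilizable multiplier can be. For $T=1$ the infimum is $1-2^N$: stability forces $1-\mu=p(1)<2^N$, and one may arrange $p(\lambda)=(\lambda+r)^N$ with $0<r<1$. For longer cycles the answer is of a different order. Put
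$$K_T=T\sqrt{2\pi\tan\frac{\pi}{2T}} .$$

\begin{thm}\label{thm3}
Let $T\ge2$ and $0<K<K_T$. For all large $N$ there are real $a_1,\ldots,a_N$ with sum $1$ such that $p$ is Schur stable for all $\mu$ in an interval of length $e^{K\sqrt N}$ lying to the left of $-e^{K\sqrt N}$.
\end{thm}

The constant $K_T$ cannot be increased.

\begin{thm}\label{thm4}
Let $T\ge2$ and $K>K_T$. For all large $N$ and all $\mu\le-e^{K\sqrt N}$, no real $a_1,\ldots,a_N$ with sum $1$ make $p$ Schur stable.
\end{thm}

Theorems \ref{thm1} and \ref{thm2} concern polynomials that omit a ray, and so are akin to the maximal range problems of C\'ordova and Ruscheweyh \cite{cr}. In \cite{source} the problem is reduced to Fej\'er's inequalities by perturbing an optimal polynomial. We instead project the boundary curve of an arbitrary competitor onto a uniformly rotating line. Omission of the ray forces this projection to oscillate about that of the conjectured extremal, and a count of zeros finishes the proof. Theorems \ref{thm3} and \ref{thm4} concern polynomials that omit a point, and depend on the universal covering of the plane with $T$ punctures.

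\section{Preliminaries}

If $N=1$, then $p(\lambda)=\lambda-\mu$ and $M_{1,T}=1$, so there is nothing to prove. From now on let
$$n=N-1\ge1,\qquad \alpha=\frac1T,\qquad\beta=\alpha+\frac n2 .$$
To a real polynomial $Q$ of degree at most $n$ we associate the functions
\begin{gather*}
F(z)=zQ(z)^T,\qquad S(\zeta)=\zeta Q(\zeta^T),\\
g(t)=e^{i\alpha t}Q(e^{it}),\qquad U(t)=\re\big(e^{-i\beta t}g(t)\big)\quad(t\in\mathbb{R}).
\end{gather*}
A subscript on $Q$ is inherited by $F,S,g,U$. Note that $F(\zeta^T)=S(\zeta)^T$ and $g(t)=S(e^{i\alpha t})$.

If $Q(z)=a_1+a_2z+\cdots+a_Nz^n$, then $p(\lambda)=\lambda^{nT+1}(1-\mu F(1/\lambda))$. This gives the known criterion (see \cite{sol,dst})
\begin{equation}\label{crit}
p\text{ is Schur stable}\iff \mu F(z)\ne1\text{ for all }z\in\cD .
\end{equation}

We next describe the polynomials of \cite{dkst,dst}. Since
$$t_k=\pi+(2k-n-1)\frac{\pi}{2\beta},$$
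the points $t_1,\ldots,t_n$ of $(0,2\pi)$ have spacing $\pi/\beta$ and are symmetric about $\pi$. By Gauss's binomial formula,
$$P(z):=\prod_{k=1}^n(1-ze^{-it_k})=\sum_{j=0}^nb_jz^j,\qquad
b_j=\prod_{l=1}^j\frac{\sin\frac{(n+1-l)\pi}{2\beta}}{\sin\frac{l\pi}{2\beta}} .$$
Here $b_j=b_{n-j}$, and $b_j>0$ because $n<2\beta$. Set
\begin{equation}\label{Q0}
Q_0(z)=\frac{(n+\alpha)P(z)-zP'(z)}{\beta P(1)}=\sum_{j=0}^n\frac{(n+\alpha-j)\,b_j}{\beta P(1)}\,z^j .
\end{equation}
Its coefficients are positive, and $Q_0(1)=1$ because $P'(1)=nP(1)/2$.

Theorems \ref{thm1} and \ref{thm2} will be deduced from the following.

\begin{thm}\label{thm5}
\textup{(i)} The polynomials $S_0$ and $F_0$ are univalent in $\D$, and $F_0(-1)=-\rho^T$.

\textup{(ii)} Let $Q$ be a real polynomial of degree at most $n$ with $Q(1)=1$. If $F(\D)$ does not meet $(-\infty,-\rho^T)$, then $Q=Q_0$.
\end{thm}

Theorems \ref{thm3} and \ref{thm4} will be deduced from its counterpart for one omitted point.

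\begin{thm}\label{thm6}
Let $T\ge2$ and $c=2\pi\tan\frac{\pi}{2T}$.

\textup{(i)} For $n$ in an infinite subset of $\mathbb{N}$, let $Q_n$ be a real polynomial of degree at most $n$ with $F_n\ne-1$ in $\D$. Then
$$\limsup_{n\to\infty}n^{-1/2}\log|Q_n(1)|\le\sqrt c .$$

\textup{(ii)} For each $b<\sqrt c$ there is $\delta>0$ such that, for all large $n$, some real polynomial $Q$ of degree at most $n$ satisfies $|F+1|>\delta$ on $\cD$ and $Q(1)\ge e^{b\sqrt n}$.
\end{thm}

\section{Univalence of Polar Derivatives}

A polynomial $H$ of degree $m$ is \emph{self-inversive} if $H(\zeta)=\zeta^m\overline{H(1/\bar\zeta)}$. Cohn's theorem \cite{cohn,bm} states that such an $H$ and its derivative have the same number of zeros in $|\zeta|>1$.

The use of polar derivatives to produce univalent polynomials, and of separation conditions on zeros, is due to Suffridge \cite{suf72,suf76}. The next lemma belongs to that circle of ideas. What matters here is that $P(\zeta^T)$ satisfies its hypothesis for every $T$.

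\begin{lem}\label{l1}
Let $A$ be a polynomial of degree $d\ge1$ whose zeros are simple, lie on the unit circle, and are separated by angles of at least $2\pi/(d+2)$. Then
$$\Psi(\zeta)=\zeta\big((d+1)A(\zeta)-\zeta A'(\zeta)\big)$$
is univalent in $\D$.
\end{lem}

\begin{proof}
Put $m=d+2$. After multiplying $A$ by a constant, we may assume that $W(t)=e^{-idt/2}A(e^{it})$ is real for real $t$. For $w\neq0$ let
$$H(\zeta)=\zeta A(\zeta)-w-\bar w\zeta^m .$$
The function
\begin{equation}\label{Hreal}
e^{-imt/2}H(e^{it})=W(t)-2\re\big(we^{-imt/2}\big)
\end{equation}
is real, so $H$ is self-inversive of degree $m$. Consequently
$$\zeta^{m-1}\overline{H'(1/\bar\zeta)}=mH(\zeta)-\zeta H'(\zeta)=\Psi(\zeta)-mw .$$
By Cohn's theorem, $\Psi-mw$ has as many zeros in $\D$ as $H$ has in $|\zeta|>1$.

The zeros of $\re(we^{-imt/2})$ divide $\mathbb{R}$ into open intervals of length $2\pi/m$. Unless $w$ lies on one of finitely many lines, none of the division points is a zero of $W$. By the separation hypothesis, the $d$ zeros of $W$ in a period then lie in $d$ different intervals. At the ends of each such interval, \eqref{Hreal} equals $W$ and so takes opposite signs. Hence $H$ has at least $m-2$ zeros on the unit circle. Its zeros are symmetric in the circle, so at most one lies outside.

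Thus $\Psi$ takes each value of a dense set at most once in $\D$. Since $\Psi$ is an open map, it is univalent.
\end{proof}

\begin{lem}\label{l2}
The polynomials $S_0$ and $F_0$ are univalent in $\D$. Moreover,
$$\im\big(e^{-i\pi\alpha}g_0(t)\big)\le0\qquad(0\le t\le\pi).$$
\end{lem}

\begin{proof}
The angles between neighboring zeros of $P$ equal $\pi/\beta$, except for one, which equals $2t_1=(1+2\alpha)\pi/\beta$. So $A(\zeta)=P(\zeta^T)$, of degree $d=nT$, has zeros separated by at least $\pi/(\beta T)=2\pi/(d+2)$. By \eqref{Q0}, the corresponding $\Psi$ is $T\beta P(1)S_0$. Hence $S_0$ is univalent.

If $F_0(\zeta_1^T)=F_0(\zeta_2^T)$ with $\zeta_1,\zeta_2\in\D$, then $S_0(\zeta_1)=\eta S_0(\zeta_2)=S_0(\eta\zeta_2)$ for some $\eta$ with $\eta^T=1$. Therefore $\zeta_1^T=\zeta_2^T$, and $F_0$ is univalent.

Having real coefficients, $F_0$ is real in $\D$ only on the real axis. As $F_0'(0)>0$, we get $\im F_0>0$ in the upper half of $\D$. There $z^\alpha Q_0(z)$ is a continuous $T$-th root of $F_0$ with positive boundary values on $(0,1)$, so its argument lies in $(0,\pi\alpha)$. Letting $z\to e^{it}$ gives the inequality.
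\end{proof}

\section{Alternation of Trigonometric Polynomials}

Every function $U$ of Section 2 is $e^{-int/2}$ times a polynomial in $e^{it}$ of degree at most $n$. It therefore extends to an entire function, and the difference of two such functions either vanishes identically or has at most $n$ zeros in $[0,2\pi)$, counted with multiplicity.

Consider the real function
$$V(t)=e^{-int/2}\frac{P(e^{it})}{P(1)}=\prod_{k=1}^n\frac{\sin\frac{t_k-t}{2}}{\sin\frac{t_k}2} .$$
Differentiating the first expression and comparing with \eqref{Q0} gives $g_0=e^{i\beta t}(V+iV'/\beta)$. In particular $U_0=V$. We shall compare $U_0$ with
$$C(t)=\cos\psi(t),\qquad\text{where }\psi(t)=\beta t-\pi\alpha .$$
Since $\psi(t_k)=(k-\frac12)\pi$, the zeros of $C$ are the points $t_k$, and $C$ has sign $(-1)^k$ on $(t_k,t_{k+1})$. On the interval
$$J=[0,2\pi]\cap(t_0,t_{n+1})$$
the functions $U_0$ and $C$ have the same simple zeros $t_1,\ldots,t_n$ and the same signs. So $R=U_0/C$ is analytic and positive on $J$. Substituting $V=RC$ in the formula for $g_0$, we obtain
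\begin{equation}\label{gR}
e^{-i\pi\alpha}g_0=R+\frac i\beta\,e^{i\psi}\,C R'\qquad\text{on }J.
\end{equation}

\begin{lem}\label{l3}
We have $R(\pi)=Q_0(-1)=\rho<1$, and $R>\rho$ on $J\setminus\{\pi\}$. Moreover, $g_0(t_k)=R(t_k)e^{i\pi\alpha}$ for $1\le k\le n$.
\end{lem}

\begin{proof}
The last assertion follows from \eqref{gR}, since $C(t_k)=0$.

At $t=\pi$, the $k$-th factor in the product for $U_0$ has modulus $|\cot(t_k/2)|$, which is unchanged when $k$ is replaced by $n+1-k$. If $n$ is even, then $|C(\pi)|=1$. If $n$ is odd, the middle factor is $\cos(t/2)$, and $|\cos(t/2)/C(t)|\to1/(2\beta)$ as $t\to\pi$. In both cases $R(\pi)$ is the number \eqref{rho}.

Both $U_0$ and $C$ are multiplied by $(-1)^n$ under $t\mapsto2\pi-t$. So $R$ is symmetric about $\pi$, and $R'(\pi)=0$. Now \eqref{gR} gives $Q_0(-1)=\rho$. This is less than $1$ because the coefficients of $Q_0$ are positive with sum $1$.

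The imaginary part of \eqref{gR} is $C^2R'/\beta$. By Lemma \ref{l2}, $R$ is nonincreasing on $J\cap[0,\pi]$. It is not constant, since $U_0\equiv\rho C$ would contradict $U_0(0)=1$. Being analytic, it is strictly decreasing there, and symmetry completes the proof.
\end{proof}

The following lemma converts the omission of a ray into linear inequalities. It is the main step in the proof of optimality.

\begin{lem}\label{l4}
Let $Q$ be a real polynomial of degree at most $n$ with $Q(1)>0$, and suppose that $F(\partial\D)$ does not meet $(-\infty,-\rho^T]$. Then there are points $0<x_0<\cdots<x_n<2\pi$ such that
$$(-1)^kU(x_k)<\rho\,|C(x_k)|\le(-1)^kU_0(x_k),\qquad k=0,\ldots,n .$$
\end{lem}

\begin{proof}
Let $Z(t)=\rho-e^{-i\pi\alpha}g(t)$. Since $g(t)^T=F(e^{it})$, the hypothesis shows that $Z$ avoids $(-\infty,0]$. Its principal argument $\theta(t)\in(-\pi,\pi)$ is therefore continuous. With $\phi=\psi-\theta$ we have
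\begin{equation}\label{proj}
\rho C-U=\re\big(e^{-i\psi}Z\big)=|Z|\cos\phi .
\end{equation}
From $|\theta|<\pi$ we get
$$\phi(t_k)-k\pi<\frac\pi2,\qquad\phi(t_{k+1})-k\pi>-\frac\pi2 .$$
Also $\im Z(0)=-\im Z(2\pi)=Q(1)\sin\pi\alpha\ge0$. Hence $\theta(0)\ge0\ge\theta(2\pi)$, which gives $\phi(0)<0$ and $\phi(2\pi)>n\pi$.

For $0\le k\le n$ let $I_k=[t_k,t_{k+1}]\cap[0,2\pi]$. We have shown that $\phi-k\pi$ is less than $\pi/2$ at the left end of $I_k$ and greater than $-\pi/2$ at the right end. By continuity, $|\phi(x_k)-k\pi|<\pi/2$ at some interior point $x_k$ of $I_k$. Then \eqref{proj} gives
$$(-1)^kU(x_k)<(-1)^k\rho C(x_k)=\rho|C(x_k)| .$$
Finally $x_k\in J$, so $(-1)^kU_0(x_k)=R(x_k)|C(x_k)|\ge\rho|C(x_k)|$ by Lemma~\ref{l3}.
\end{proof}

\section{The Case of an Interval of Multipliers}

In this section we establish Theorem \ref{thm5} and derive Theorems \ref{thm1} and \ref{thm2}. Alternation will show that a competitor has the same projection $U$ as the extremal. A bound on the rate at which its boundary curve turns will then identify the polynomial itself.

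\begin{proof}[Proof of Theorem \ref{thm5}]
Part (i) is contained in Lemmas \ref{l2} and \ref{l3}. Let $Q$ be as in (ii). The set $F(\D)$ is open, so it misses the closed ray $(-\infty,-\rho^T]$.

\medskip
\noindent\emph{Step 1: $U=U_0$.} For $r<1$ close to $1$, the polynomial $Q_r(z)=r^\alpha Q(rz)$ has $Q_r(1)>0$ and $F_r(z)=F(rz)$. Lemma \ref{l4} provides points $x_0^r<\cdots<x_n^r$ at which $U_0-U_r$ alternates strictly in sign. Thus $U_0-U_r$ has $n$ distinct zeros in $[x_0^r,x_n^r]$.

Let $r\to1$ along a sequence for which $x_0^r\to x_0$ and $x_n^r\to x_n$. Then $U_r\to U$ locally uniformly in $\mathbb{C}$, and the inequalities of Lemma \ref{l4} give
$$U(x_0)\le\rho<1=U(0),\qquad(-1)^nU(x_n)\le\rho<1=(-1)^nU(2\pi).$$
So $[x_0,x_n]\subset(0,2\pi)$. If $U_0-U\not\equiv0$, then by Hurwitz's theorem it has at least $n$ zeros in $[x_0,x_n]$, counted with multiplicity. It also vanishes at $0$. This makes $n+1$ zeros in $[0,2\pi)$, which is impossible.

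\medskip
\noindent\emph{Step 2: $Q=Q_0$.} Fix $k\in\{1,\ldots,n\}$, and put
$$w=R(t_k)e^{i\pi\alpha},\qquad D(t)=e^{-i\beta t}(g(t)-w).$$
By Step 1, $\re D=(R-R(t_k))\,C$ on $J$, and this has a multiple zero at $t_k$. So $D(t_k)$ and $D'(t_k)$ are both purely imaginary. Suppose that $D(t_k)\neq0$. Then $D'(t_k)/D(t_k)$ is real.

On the other hand $w^T\le-\rho^T$, so the zeros $\zeta_j$ of $S-w$ satisfy $|\zeta_j|\ge1$. There are at most $nT+1$ of them. For $\zeta=e^{i\alpha t_k}$ we have $\re\frac{\zeta}{\zeta-\zeta_j}\le\frac12$, and hence
$$\im\frac{D'(t_k)}{D(t_k)}=-\beta+\alpha\sum_j\re\frac{\zeta}{\zeta-\zeta_j}\le-\beta+\frac{n+\alpha}2=-\frac\alpha2<0 .$$
This contradiction shows that $g(t_k)=w$, which equals $g_0(t_k)$ by Lemma~\ref{l3}. Thus $Q-Q_0$ vanishes at the $n+1$ points $1,e^{it_1},\ldots,e^{it_n}$, and $Q=Q_0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
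For $0<r<1$ define the control by
$$a_1+a_2z+\cdots+a_Nz^n=\frac{Q_0(rz)}{Q_0(r)} .$$
The $a_j$ are positive with sum $1$, and $F(z)=F_0(rz)/F_0(r)$. This polynomial is injective on $\cD$ and has real coefficients, so $F(\cD)\cap\mathbb{R}=[F(-1),1]$. By \eqref{crit}, $p$ is Schur stable whenever
$$\frac{F_0(r)}{F_0(-r)}<\mu<1 .$$
The left side tends to $-M_{N,T}$ as $r\to1$. This proves Theorem \ref{thm1}.

Conversely, suppose that a control makes $p$ Schur stable for all $\mu\in(-M_{N,T},0)$. By \eqref{crit} and Theorem \ref{thm5}(ii), its polynomial is $Q_0$. Since $F_0(-1)=-\rho^T$, stability fails at $\mu=-M_{N,T}$. If $N\ge3$, then $t_1<\pi$, and Lemma \ref{l3} gives $F_0(e^{it_1})=-R(t_1)^T<-\rho^T$. So stability also fails at the point $-R(t_1)^{-T}$ of $(-M_{N,T},0)$. This proves Theorem \ref{thm2}.
\end{proof}

\section{The Case of a Single Multiplier}

In this section we establish Theorem \ref{thm6} and derive Theorems \ref{thm3} and \ref{thm4}. Throughout, $T\ge2$ and
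$$c=2\pi\tan\frac{\pi\alpha}2,\qquad s(z)=\frac{1+z}{1-z},\qquad\Omega=\{w\in\mathbb{C}:w^T\ne-1\}.$$
The polynomial $F$ omits $-1$ in $\D$ exactly when $S(\D)\subset\Omega$. We first find the growth of the universal covering of $\Omega$, and then determine how much of that growth a polynomial of given degree can retain. The covering is constructed in the classical way, like the modular function. Sharp forms of Schottky's theorem for this domain appear in \cite{kr}; we prove the version that we need.

\begin{lem}\label{l5}
There is a holomorphic covering $\Lambda:\D\to\Omega$ of the form $\Lambda(\zeta)=\zeta L(\zeta^T)$, with $L$ positive on $(0,1)$, such that
\begin{align}
\log|\Lambda(\zeta)|&\le\tfrac{\alpha c}2\,s(|\zeta|)+O(1)&&(\zeta\in\D),\label{growth}\\
\log|L(z)|&=\tfrac c2\re s(z)+O(1)&&(\re s(z)\to+\infty).\label{cusp}
\end{align}
\end{lem}

\begin{proof}
Let $\Delta$ be the hyperbolic triangle with vertices $0,1,e^{i\pi\alpha}$. Map it conformally onto the sector $0<\arg w<\pi\alpha$, sending the vertices to $0,\infty,e^{i\pi\alpha}$. Repeated reflection extends this map to a covering $\Lambda:\D\to\Omega$. The symmetries in the two straight sides give the stated form of $\Lambda$. The corresponding reflections of the $w$-plane are all in lines through $0$. So $|\Lambda|$ is invariant under the discrete group generated by the reflections in the three sides of $\Delta$.

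In the variable $s=s(\zeta)$, the part of $\Delta$ where $\re s$ is large is a half-strip $0<\im s<\cot(\pi\alpha/2)=2\pi/c$. The function $\xi=e^{-cs/2}$ maps it onto a lower half-disc. As a function of $\xi$, $\Lambda^{-T}$ maps this half-disc into the lower half-plane, is real on the diameter, and vanishes at $0$. By reflection it is holomorphic near $\xi=0$, with a simple zero there. By analytic continuation this representation holds in a whole half-plane $\re s>s_0$. Therefore
\begin{equation}\label{cusp0}
\log|\Lambda(\zeta)|=\tfrac{\alpha c}2\re s(\zeta)+O(1)\qquad(\re s(\zeta)\to+\infty).
\end{equation}
Since $s(\zeta)=Ts(\zeta^T)+O(1)$ near $\zeta=1$, this gives \eqref{cusp}.

Away from the vertex $1$ the function $\Lambda$ is bounded on $\Delta$, so \eqref{cusp0} implies \eqref{growth} on $\overline\Delta\cap\D$. Given any $\zeta\in\D$, choose a point $\zeta'$ of its orbit nearest to $0$. It lies in the closed ideal $2T$-gon formed by the copies of $\Delta$ around $0$, since otherwise reflection in a side would bring it nearer. By symmetry we may take $\zeta'\in\overline\Delta$. As $|\Lambda(\zeta)|=|\Lambda(\zeta')|$ and $|\zeta'|\le|\zeta|$, we obtain \eqref{growth}.
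\end{proof}

The next lemma will give the upper bound.

\begin{lem}\label{l6}
Let $\Phi$ be entire with $\Phi(\tau)=O(e^{\sigma|\im\tau|})$, where $\sigma>0$, and let $a>0$. Then
$$\log|\Phi(0)|\le\frac{\sigma a}2+\int_{\mathbb{R}}k_a(x)\log^+|\Phi(x)|\,dx,$$
where $k_a$ is a probability density, depending only on $a$, with $k_a\le1/(\pi a)$.
\end{lem}

\begin{proof}
For $b>0$, cut the plane along $(-\infty,-b]$ and $[b,\infty)$. In the cut plane $\re\sqrt{b^2-\tau^2}$ is harmonic, is at least $|\im\tau|$, and vanishes on the cuts. So $\log|\Phi(\tau)|-\sigma\re\sqrt{b^2-\tau^2}$ is subharmonic and bounded above. The map $\tau\mapsto b/\tau$ carries harmonic measure at $0$ to the arcsine distribution on $[-1,1]$. Hence
$$\log|\Phi(0)|\le\sigma b+\int_{|x|>b}\frac{b\,\log^+|\Phi(x)|}{\pi|x|\sqrt{x^2-b^2}}\,dx .$$
Averaging over $b\in(0,a)$ gives the result, with
$$k_a(x)=\frac1{\pi a}\Big(1-\sqrt{\max(1-a^2/x^2,\,0)}\Big).$$
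\end{proof}

For the lower bound we use the Chebyshev polynomials of an arc, familiar as the extremals of the trigonometric Remez inequality \cite{ty}.

\begin{lem}\label{l7}
Let $\gamma>0$. For large $m$ there are real polynomials $E_m$ of degree at most $m$ such that $|E_m|\ge1$ on $\cD$, $E_m\to e^{\gamma s}$ uniformly on compact subsets of $\cD\setminus\{1\}$, $E_m(1)>0$, and $\log E_m(1)\sim\sqrt{2\gamma m}$.
\end{lem}

\begin{proof}
Let $a=\sqrt{8\gamma/m}$, let $\mathcal{T}_m$ be the Chebyshev polynomial of the first kind, and put
$$X_m(t)=1+m^{-2}\,\mathcal{T}_m\!\left(\frac{\cos(t/2)}{\cos(a/2)}\right)^2 .$$
This is a cosine polynomial of degree $m$. By the Fej\'er--Riesz theorem, $X_m(t)=|E_m(e^{it})|^2$ for a real polynomial $E_m$ of degree $m$ with no zeros in $\cD$ and $E_m(0)>0$. Then $E_m(1)>0$, and $|E_m|\ge1$ on $\cD$ by the minimum principle. With $\ell_m=\frac12\log X_m$,
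\begin{equation}\label{schwarz}
\log E_m(z)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{e^{it}+z}{e^{it}-z}\,\ell_m(t)\,dt\qquad(z\in\D).
\end{equation}

For $a\le|t|\le\pi$ we have $0\le\ell_m\le m^{-2}$. For $|t|\le a$ write $\cos(t/2)/\cos(a/2)=\cosh y$ with $y\ge0$. Then, uniformly in $t$,
$$y=\tfrac12\sqrt{a^2-t^2}\,(1+o(1)),\qquad\ell_m(t)=my+O(\log m).$$
It follows that $\log E_m(1)=\ell_m(0)\sim ma/2=\sqrt{2\gamma m}$, and that
$$\frac1{2\pi}\int_{-a}^a\ell_m(t)\,dt=\frac{ma^2}8+o(1)=\gamma+o(1).$$

Fix a compact set $\mathcal K\subset\cD\setminus\{1\}$. Choose a smooth cutoff $\chi$, equal to $1$ near $t=0$, such that $e^{it}\notin\mathcal K$ on its support. The contribution of $\chi\ell_m$ to \eqref{schwarz} tends to $\gamma s(z)$ uniformly on $\mathcal K$. On the support of $1-\chi$, the bound $|\mathcal{T}_m'(x)|\le m/\sqrt{1-x^2}$ gives $\ell_m'=O(1/m)$. Thus $(1-\chi)\ell_m\to0$ in $C^1$. Its Fourier coefficients tend to $0$ in $\ell^1$, so its contribution tends to $0$ uniformly on $\cD$.
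\end{proof}

\begin{proof}[Proof of Theorem \ref{thm6}]
(i) Pass to a subsequence along which the upper limit is a limit. Since $S_n(\D)\subset\Omega$ and $S_n(0)=0$, we can write $S_n=\Lambda\circ\omega_n$ with $\omega_n:\D\to\D$ and $|\omega_n(\zeta)|\le|\zeta|$. Put
$$G_n(\tau)=S_n\big(e^{i\alpha\tau/\sqrt n}\big),\qquad v_n=n^{-1/2}\log^+|G_n| .$$
From \eqref{growth} and the inequality $s(e^{-x})\le1+2/x$ for $x>0$, we get
\begin{equation}\label{vn}
v_n(x+iy)\le\frac cy+O(n^{-1/2})\qquad(y>0),
\end{equation}
with a constant depending only on $T$.

The points $w_1=e^{i\pi\alpha}$ and $w_2=e^{-i\pi\alpha}$ are distinct because $T\ge2$, and $G_n$ omits both in the upper half-plane. The functions $h_{n,j}=n^{-1/2}\log|G_n-w_j|$ are harmonic there, and
\begin{equation}\label{hv}
|\max(h_{n,j},0)-v_n|\le n^{-1/2}\log2 .
\end{equation}
They are locally bounded above, uniformly in $n$. By Harnack's principle, along a further subsequence $h_{n,j}\to h_j$ locally uniformly, where each $h_j$ is harmonic or identically $-\infty$. Thus
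$$v_n\to v:=\max(h_1,0)=\max(h_2,0).$$
Also $\max(h_1,h_2)\ge0$, since $|G_n-w_1|+|G_n-w_2|\ge|w_1-w_2|$. If $v\not\equiv0$, then $h_1=h_2$ on an open set, hence everywhere, and so $v=h_1$. In either case $v$ is nonnegative and harmonic.

By \eqref{vn}, $v(x+iy)\le c/y$. The Herglotz representation shows that $v$ is the Poisson integral of a positive measure on $\mathbb{R}$ of mass $\lim_{y\to\infty}\pi yv(iy)\le\pi c$. Hence
$$\int_{\mathbb{R}}v(x+i\epsilon)\,dx\le\pi c\qquad(\epsilon>0).$$
Apply Lemma \ref{l6} to $\Phi(\tau)=e^{-i\beta\tau/\sqrt n}G_n(\tau+i\epsilon)$. Its frequencies are $(j-n/2)/\sqrt n$ for $0\le j\le n$, so we may take $\sigma=\sqrt n/2$. This gives
$$v_n(i\epsilon)\le\frac a4+\int_{\mathbb{R}}k_a(x)\,v_n(x+i\epsilon)\,dx .$$
By \eqref{vn} and dominated convergence, $v(i\epsilon)\le a/4+c/a$. The choice $a=2\sqrt c$ yields $v(i\epsilon)\le\sqrt c$.

It remains to pass to the boundary. If $|\zeta|\ge1$ and $0<r<1$, then
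$$|r-\zeta|^2-r|1-\zeta|^2=(1-r)(|\zeta|^2-r)\ge0 .$$
Applying this to the zeros of $S_n-w_1$ gives
$$|S_n(1)-w_1|\le r^{-(nT+1)/2}\,|S_n(r)-w_1| .$$
With $r=e^{-\alpha\epsilon/\sqrt n}$ we obtain $h_{n,1}(0)\le h_{n,1}(i\epsilon)+\epsilon$. By \eqref{hv}, which also holds at $0$, we conclude that $\limsup v_n(0)\le\sqrt c+\epsilon$. Since $G_n(0)=Q_n(1)$ and $\epsilon$ is arbitrary, (i) follows.

\medskip
(ii) Choose $\vartheta\in(0,1)$ with $\sqrt{\vartheta c}>b$, and let $\gamma=\vartheta c/2$. On $\cD\setminus\{1\}$ put $y(z)=(1-z)^{-1/2}$, so that $\re y\ge|y|/\sqrt2$ and $s=2y^2-1$. Define $\omega$ by
$$s(\omega(z))=\vartheta s(z)+(1-\vartheta)y(z).$$
The right side has positive real part, so $\omega$ maps $\cD\setminus\{1\}$ into $\D$. Since
$$s(\omega)-1=(y-1)(2\vartheta y+1+\vartheta),$$
the only zero of $\omega$ is a simple zero at $0$. We may therefore define
$$Y(z)=\left(\frac{\omega(z)}z\right)^{\alpha}L(\omega(z))\,e^{-\gamma s(z)},$$
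choosing the branch that is positive on $(0,1)$. This function is holomorphic in $\D$ and continuous on $\cD\setminus\{1\}$. On the latter set,
\begin{equation}\label{omit}
z\,(e^{\gamma s}Y)^T=\omega L(\omega)^T\ne-1,
\end{equation}
because $\omega L(\omega)^T$ is a value of $\Lambda^T$. As $z\to1$ in $\cD$, \eqref{cusp} gives
$$\log|Y(z)|=\tfrac c2(1-\vartheta)\re y(z)+O(1)\longrightarrow+\infty .$$

Choose $\eta\in(0,\frac12)$ so that $|Y|>4$ at the points of $\cD$ with $0<|z-1|\le2\eta$. Let $\mathcal K=\{z\in\cD:|z-1|\ge\eta\}$. By \eqref{omit} and compactness, $|z(e^{\gamma s}Y)^T+1|>2\delta$ on $\mathcal K$ for some $\delta\in(0,1)$. Replace $Y(z)$ by $Y(rz)$ with $r<1$ close to $1$, and then by a Taylor polynomial of high degree. We obtain a real polynomial $B$, independent of $n$, with $B(1)>0$ and
$$|z(e^{\gamma s}B)^T+1|>2\delta\ \text{ on }\mathcal K,\qquad|B|>3\ \text{ on }\cD\setminus\mathcal K .$$

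Now take $Q=BE_m$, where $m=n-\deg B$ and $E_m$ comes from Lemma~\ref{l7}. For large $n$, uniform convergence gives $|F+1|>\delta$ on $\mathcal K$. On $\cD\setminus\mathcal K$ we have $|F|\ge3^T/2>2$, so the inequality holds there too. Finally $\log Q(1)\sim\sqrt{\vartheta cn}$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm3} and \ref{thm4}]
Note that $K_T=T\sqrt c$. Given $K<K_T$, choose $b$ with $K/T<b<\sqrt c$, and take $Q$ from Theorem \ref{thm6}(ii). Use the coefficients of $Q/Q(1)$ as the control. By \eqref{crit}, $p$ is Schur stable whenever $|Q(1)^T/\mu+1|\le\delta$, and in particular for
$$-(1+\delta)Q(1)^T\le\mu\le-Q(1)^T .$$
Since $Q(1)^T\ge e^{Tb\sqrt n}$ and $Tb>K$, Theorem \ref{thm3} follows.

Conversely, let a control with polynomial $Q$ make $p$ Schur stable at some $\mu<0$. By \eqref{crit}, the polynomial $|\mu|^\alpha Q$ satisfies the hypothesis of Theorem \ref{thm6}(i), and its value at $1$ is $|\mu|^\alpha$. If this occurred with $|\mu|\ge e^{K\sqrt N}$ for infinitely many $N$, we would have $K\le T\sqrt c$. This proves Theorem \ref{thm4}.
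\end{proof}

\section{Future Directions}

Theorems \ref{thm1} and \ref{thm2} are exact, whereas Theorems \ref{thm3} and \ref{thm4} determine only the leading term of the exponent. It would be interesting to find the next term, and to describe the extremal polynomials of the single multiplier problem for fixed $N$.

For maps of $\mathbb{R}^d$ the multipliers may be complex, and the ray in Theorem \ref{thm5} must be replaced by a plane region. The rotating projection of Lemma \ref{l4} suggests that the support function of the region omitted by $g$ should take the place of $\rho C$, at least when that region is convex. We do not know whether the extremal polynomials then remain explicit.

\end{document}
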